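\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Constant Mean Curvature Spheres Exist for an Open Dense Set of Mean Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Zhou proved that a Riemannian three-sphere contains a branched immersed two-sphere of constant mean curvature $H$ for almost every $H>0$. Their theorem leaves open whether the exceptional values can be dense, and even whether existence holds on any interval of a given range. We prove that for every smooth metric the closure of the exceptional set has measure zero. Outside a closed null set, existence persists under all small changes of $H$ and of the metric, with a uniform area bound. The same holds on every closed oriented three-manifold above an isoperimetric threshold, for positive prescribed mean curvature, and in higher codimension. The proof treats the mean curvature as a min-max variable, and rests on a Sard theorem for the volumes enclosed by bubble trees.
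\end{abstract}

\tableofcontents

\section{Introduction}

For which $H>0$ does a given Riemannian three-sphere contain a two-sphere of constant mean curvature $H$? By a \emph{sphere of mean curvature $H$} we mean a nonconstant branched conformal immersion of $S^2$ whose principal curvatures add up to $H$.

Cheng and Zhou \cite{CZ} proved that such a sphere exists for almost every $H$, and for every $H$ if the Ricci curvature is positive. For a general metric this does not decide whether existence is typical in the topological sense. The values of $H$ realized with area at most $\Lambda$ form a closed set, so the exceptional values form a $G_\delta$ set. If this null set were dense, then a Baire generic $H$ would not be realized. Our first result rules this out for every metric. Spaces of metrics and functions carry the $C^\infty$ topology.

\begin{mainthm}\label{thm:sphere}
Let $g$ be a smooth Riemannian metric on $S^3$. There is an open set $\mathcal O\subset(0,\infty)$ of full measure with the following property. For each $H\in\mathcal O$ there are $\Lambda>0$ and a neighborhood of $(g,H)$ such that, for every $(g',H')$ in this neighborhood, $(S^3,g')$ contains a sphere of mean curvature $H'$ and area at most $\Lambda$. In particular:
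\begin{enumerate}
\item For every $g$, the set of $H>0$ for which there is no sphere of mean curvature $H$ is nowhere dense, and its closure has measure zero.
\item For every $H>0$, an open dense set of metrics on $S^3$ admits a sphere of mean curvature $H$.
\end{enumerate}
\end{mainthm}

\begin{remark}
The case $H=0$ is due to Sacks and Uhlenbeck \cite{SU}. For $H>0$ the existence problem was studied by Rosenberg and Smith \cite{RS} in positive curvature, and solved for homogeneous metrics by Meeks, Mira, P\'erez and Ros \cite{MMPR}. If the genus is not prescribed, Zhou and Zhu \cite{ZZ} obtain a closed surface for every $H$. Theorem \ref{thm:sphere} does not give a sphere for every $H$, and it says nothing about branch points, embeddedness or Morse index.
\end{remark}

Theorem \ref{thm:sphere} comes from a quantitative statement which holds in all dimensions. Let $M$ be a closed connected manifold and let $\Theta\neq0$ be a closed $3$-form with integral periods, for example an exact one. Given a metric $g$, define $Q$ by $g(Q(X,Y),W)=\Theta(W,X,Y)$, and put $E_g(u)=\frac12\int_{S^2}|du|_g^2$.

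\begin{definition}
A \emph{$(g,\lambda)$-sphere} is a nonconstant smooth map $u\colon S^2\to M$ which satisfies, in oriented conformal coordinates,
\begin{equation}\label{eq:H}
\nabla_xu_x+\nabla_yu_y+\lambda\,Q(u_x,u_y)=0.
\end{equation}
\end{definition}

Since $Q(u_x,u_y)$ is orthogonal to $u_x$ and $u_y$, the Hopf differential of $u$ is holomorphic, hence zero. So $u$ is a branched conformal immersion and $E_g(u)$ is its area. If $\dim M=3$ and $\Theta=h\,d\mu_g$, where $d\mu_g$ is the volume form, then $u$ has mean curvature $\lambda h$.

The range of $\lambda$ that we treat is determined by the isoperimetric constant
\[
\lambda_*(g)=\inf\left\{\frac{E_g(U|_{S^2})}{\int_{B^3}U^*\Theta}\ \middle|\ U\in C^\infty(B^3,M),\ \int_{B^3}U^*\Theta>0\right\}.
\]
It vanishes when $\Theta$ pairs nontrivially with $\pi_3(M)$, since $U$ can then be taken constant on the boundary.

\begin{definition}
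For $\Lambda>0$, let $\cZ_\Lambda(g)$ be the set of $\lambda>0$ for which there is a sequence $(g_j,\lambda_j)\to(g,\lambda)$ such that no $(g_j,\lambda_j)$-sphere has energy at most $\Lambda$.
\end{definition}

The set $\cZ_\Lambda(g)$ is closed in $(0,\infty)$, and it contains every $\lambda$ without a $(g,\lambda)$-sphere. We write $|\cdot|$ for Lebesgue measure.

\begin{mainthm}\label{thm:main}
For every metric $g$ and every compact interval $J\subset(\lambda_*(g),\infty)$ there is a constant $C$ such that
\[
|\cZ_\Lambda(g)\cap J|\le\frac{C}{\Lambda}\qquad\text{for all }\Lambda>0.
\]
\end{mainthm}

\begin{remark}
Existence for almost every $\lambda$ in higher codimension was studied by Gao and Zhu \cite{GZ}. Like \cite{CZ}, they use the monotonicity trick of Struwe \cite{St}. That method works at parameters where a monotone function has finite derivative, and such parameters need not form a set with interior. The implicit function theorem gives openness near a nondegenerate solution, but an arbitrary smooth metric need not have one.
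\end{remark}

Here is the idea of the proof. Solutions of \eqref{eq:H} are critical points of $E-\lambda V$, where $V$ is the enclosed volume. We let $\lambda$ vary and consider $E-\lambda V+f(\lambda)$, whose critical points satisfy in addition $V=f'(\lambda)$. If $f$ has a high enough interior maximum, linking produces such a critical point. We show that the pairs $(\lambda,V)$ realized by solutions form a null set in the plane, so almost every horizontal line $V=b$ is almost free of them. A vertical line over an exceptional $\lambda$ is free as well. If $\cZ_\Lambda$ is too large, we can therefore make the graph of $f'$ a staircase that misses all solutions while $f$ rises high, which is a contradiction.

To carry this out we perturb the energy and must control bubbling. It matters that the variable conjugate to $\lambda$ is the volume. We only need to know that necks enclose no volume, and this is elementary.

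\begin{remark}
Modifying a variational problem near parameters without solutions is familiar from the almost existence theorem in Hamiltonian dynamics \cite{HZ,MS}. The entropy estimate in Section \ref{sec:proof} is Struwe's trick in the form used by Lamm \cite{La}. The behavior of volume under bubbling in $\R^3$ goes back to Brezis and Coron \cite{BC}.
\end{remark}

\subsection{Structure of the Paper}
Section \ref{sec:functionals} recalls the volume functional and the Sacks--Uhlenbeck energy. Section \ref{sec:compact} shows that volume passes to bubble tree limits, and Section \ref{sec:sard} contains the Sard theorem. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:three} we apply it to three-manifolds and deduce Theorem \ref{thm:sphere}. Section \ref{sec:discussion} lists some remaining questions.

\section{The Volume and the Perturbed Energy}\label{sec:functionals}

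Fix an embedding $M\subset\R^N$, not necessarily isometric, with nearest point projection $\Pi$. Fix a metric $g$, a small $C^3$-neighborhood $\cU$ of $g$ in the space of smooth metrics, and a number $A>0$. In Sections \ref{sec:functionals} and \ref{sec:compact} all metrics lie in $\cU$, all parameters $\lambda$ lie in $[0,A]$, and constants are uniform in these.

\subsection{The Volume}
A Lipschitz map $u\colon S^2\to M$ defines an integral cycle $[u]$. If an integral $2$-cycle $T$ bounds an integral current $S$, we set
\[
\vol(T)=\int_S\Theta\ \in\R/\Z .
\]
This does not depend on $S$, because $\Theta$ has integral periods. If $u$ and $v$ are uniformly close, the homotopy $W=\Pi((1-t)u+tv)$ satisfies
\begin{equation}\label{eq:close}
\int_{[0,1]\times S^2}|W^*\Theta|\le C\,\|u-v\|_\infty\,\bigl(E_g(u)+E_g(v)\bigr).
\end{equation}

Let $\alpha>1$, so that $W^{1,2\alpha}\subset C^0$. The integrand $W^*\Theta$ is quadratic in the derivatives of $u$ and $v$. Hence $u\mapsto\vol([u])$ extends to a smooth circle-valued function on the null-homotopic maps in $W^{1,2\alpha}(S^2,M)$. Let $X_\alpha$ be the covering space consisting of such maps together with a real lift $V$ of their volume. It is a complete Finsler manifold, $V$ is a smooth function on it, and
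\[
dV(u)\,\xi=\int_{S^2}\Theta(\xi,u_x,u_y)\,dx\,dy .
\]

\subsection{The Sacks--Uhlenbeck Energy}
For $\alpha\ge1$ and $g'\in\cU$ put
\[
E_{\alpha,g'}(u)=\frac12\int_{S^2}\Bigl((1+|du|_{g'}^2)^\alpha-1\Bigr),
\]
where $S^2$ is the round sphere. This is a convex nondecreasing function of $\alpha$, equal to $E_{g'}(u)$ at $\alpha=1$. Its derivative is the \emph{entropy}
\[
\partial_\alpha E_{\alpha,g'}(u)=\frac12\int_{S^2}(1+|du|_{g'}^2)^\alpha\log(1+|du|_{g'}^2).
\]
We call a solution of $dE_{\alpha,g'}=\lambda\,dV$ an \emph{$(\alpha,g',\lambda)$-critical map}. In conformal coordinates it satisfies the $\R^N$-valued equation
\begin{equation}\label{eq:EL}
\operatorname{div}(w\nabla u)=w\,\Gamma(\nabla u,\nabla u)-\frac\lambda\alpha\,Q(u_x,u_y),\qquad w=(1+|du|_{g'}^2)^{\alpha-1},
\end{equation}
where $\Gamma$ is the $g'$-Hessian of the embedding $M\subset\R^N$. For $\alpha=1$ this is \eqref{eq:H}. From now on $\alpha\le\alpha_0$, where $\alpha_0\in(1,2)$ is sufficiently close to $1$.

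\begin{lemma}\label{lem:PS}
Let $\alpha>1$, $g_n\to g'$ and $\lambda_n\to\lambda$. Suppose that $E_{\alpha,g_n}(u_n)$ is bounded and $dE_{\alpha,g_n}(u_n)-\lambda_n\,dV(u_n)\to0$. Then a subsequence of $u_n$ converges in $W^{1,2\alpha}$ to a smooth $(\alpha,g',\lambda)$-critical map.
\end{lemma}

\begin{proof}
For $\lambda=0$ this is \cite[Section 2]{SU}, and the volume term does not affect the argument; see also \cite{GZ}. Indeed, we may assume that $u_n\to u$ weakly and uniformly. Test against $\xi_n=d\Pi(u_n)(u_n-u)$, which is bounded in $W^{1,2\alpha}$ and tends to zero uniformly. Then $dV(u_n)\xi_n\to0$, and so does every term of $dE_{\alpha,g_n}(u_n)\xi_n$ that does not contain $\nabla(u_n-u)$. The uniform convexity of $p\mapsto(1+|p|^2)^\alpha$ now gives strong convergence, and the limit is critical.

Since $u$ is continuous, it maps a neighborhood of any point into a ball on which $\Theta=d\omega$ with $\omega$ as small as we like. There $u$ is critical for $E_{\alpha,g'}-\lambda\int u^*\omega$, whose integrand has the same convexity and growth as that of $E_{\alpha,g'}$. So the regularity proof of \cite[Proposition 2.3]{SU} applies.
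\end{proof}

Work in the stereographic charts of a fixed finite atlas, or in their dilations obtained by zooming in. Dividing \eqref{eq:EL} by $w\ge1$ gives, with a uniform constant,
\[
|\Delta u|\le C(\alpha-1)\bigl(|\nabla^2u|+|\nabla u|\bigr)+C|\nabla u|^2 .
\]
For $\alpha_0$ close to $1$ the second derivatives on the right are absorbed in the Calder\'on--Zygmund inequality. So a critical map satisfies
\begin{equation}\label{eq:CZ}
\|\nabla u\|_{W^{1,4}(B_{1/2})}\le C\|\nabla u\|_{L^4(B_1)}\qquad\text{if }|\nabla u|\le2\text{ on }B_1 .
\end{equation}
In particular $\nabla u$ is then H\"older continuous on $B_{1/2}$ with a uniform bound. Rescaling at a maximum point of $(r-|z|)|\nabla u(z)|$ and applying \eqref{eq:CZ} gives the $\eps$-regularity statement of \cite{SU}:
\begin{quote}
For every $\delta>0$ there is $\eps>0$ such that a critical map with $\int_{B_r}|\nabla u|^2\le\eps$ satisfies $r|\nabla u|\le\delta$ on $B_{r/2}$.
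\end{quote}

\begin{lemma}\label{lem:gap}
There is $\eta>0$, independent of $\alpha$, $g'$ and $\lambda$, such that:
\begin{enumerate}
\item Every $(\alpha,g',\lambda)$-critical map with $E_{\alpha,g'}\le\eta$ is constant.
\item Every point of $X_\alpha$ with $V=1/2$ has $E_{\alpha,g'}>\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $\eps$-regularity, a critical map of small energy has small oscillation. Testing \eqref{eq:EL} against $u-u(z_0)$ gives $\int w|\nabla u|^2\le C\osc(u)\int w|\nabla u|^2$, which proves Item 1.

By the isoperimetric inequality of Federer and Fleming \cite{FF}, an integral $2$-cycle in $M$ of small mass $m$ bounds an integral current of mass at most $Cm^{3/2}$. So the volume of a smooth map of small energy lies within $1/4$ of an integer. Item 2 follows by the density of smooth maps.
\end{proof}

\section{Compactness and the Volume Identity}\label{sec:compact}

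\begin{proposition}\label{prop:compact}
Let $\alpha_i\to1$ with $\alpha_i\ge1$, let $g_i\to g'$, and let $\lambda_i\to\lambda$. Let $u_i$ be nonconstant $(\alpha_i,g_i,\lambda_i)$-critical maps such that $E_{\alpha_i,g_i}(u_i)$ is bounded and
\begin{equation}\label{eq:entropy}
(\alpha_i-1)\,\partial_\alpha E_{\alpha_i,g_i}(u_i)\to0 .
\end{equation}
Then, after passing to a subsequence, there are $(g',\lambda)$-spheres $v_1,\dots,v_m$, with $m\ge1$, such that the cycle $[u_i]-\sum_k[v_k]$ bounds and
\[
\sum_kE_{g'}(v_k)\le\liminf_i E_{\alpha_i,g_i}(u_i),\qquad \vol\Bigl([u_i]-\sum_k[v_k]\Bigr)\to0 .
\]
\end{proposition}

\begin{proof}
\textbf{The weights tend to $1$.} Let $R_i=\max|du_i|$. We claim that the weights $w_i$ in \eqref{eq:EL} tend to $1$ uniformly. This is clear if $R_i$ is bounded. If $R_i\to\infty$, rescale at a maximum point. By \eqref{eq:CZ}, $|du_i|\ge R_i/2$ on a disc of radius $c/R_i$, so the entropy is at least $c'\log R_i$. By \eqref{eq:entropy}, $(\alpha_i-1)\log R_i\to0$, which proves the claim.

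It follows from \eqref{eq:EL} and \eqref{eq:CZ} that any rescalings of $u_i$ with locally bounded gradient subconverge in $C^1_{\mathrm{loc}}$ to a solution of \eqref{eq:H} for $(g',\lambda)$. A finite energy solution on a punctured sphere is a weak solution on $S^2$, and is therefore smooth \cite{Ri}.

\textbf{The bubble tree.} We apply the standard bubble tree construction \cite{SU,DT,Pa}. One rescales at each concentration point, and again at every intermediate scale at which some dyadic annulus retains a definite amount of energy. The construction uses only $\eps$-regularity, removal of singularities and Item 1 of Lemma \ref{lem:gap}, and it stops after finitely many steps.

Its outcome, along a subsequence, is a finite family of smooth solutions $v_1,\dots,v_m\colon S^2\to M$ of \eqref{eq:H} with the following property. For each $\delta>0$ and all large $i$, disjoint round circles cut $S^2$ into $m$ regions and $m-1$ annuli, such that:
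\begin{enumerate}
\item[(a)] A M\"obius map identifies the $k$-th region with the complement of finitely many round discs in the domain of $v_k$. On this complement $|u_i-v_k|\le\delta$, and on each of the discs $\osc v_k\le\delta$.
\item[(b)] Each annulus is conformally a cylinder $[0,L]\times S^1$ on which $|\nabla u_i|\le\delta$. The length $L$ may depend on $i$.
\end{enumerate}
The $v_k$ are limits on disjoint regions, which gives the energy inequality. Some of them may be constant, but not all. If $R_i\to\infty$ there is a nonconstant bubble. Otherwise $u_i$ converges in $C^1$, and the limit is nonconstant by Lemma \ref{lem:gap}.

\textbf{The volume.} On a cylinder as in (b), let $\bar u(t)$ be the mean of $u_i(t,\cdot)$ in $\R^N$, and define
\[
W(t,\rho,\theta)=\Pi\bigl(\bar u(t)+\rho\,(u_i(t,\theta)-\bar u(t))\bigr),\qquad 0\le\rho\le1 .
\]
This is a map of a solid cylinder. It satisfies $|W_\rho|\le C\delta$, $|W_\theta|\le C|\partial_\theta u_i|$ and $|W_t|\le C(|\partial_tu_i|+|\bar u'|)$. By the Cauchy--Schwarz inequality,
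\[
\int|W^*\Theta|\le C\delta\int_{[0,L]\times S^1}|\nabla u_i|^2\le C'\delta ,
\]
with a constant independent of $L$.

The end discs $W(0,\cdot,\cdot)$ and $W(L,\cdot,\cdot)$ have diameter at most $C\delta$ and energy at most $C\delta^2$. Use them to extend $u_i$ from the $k$-th region to a Lipschitz map $\hat u_k\colon S^2\to M$. Then $[u_i]-\sum_k[\hat u_k]$ is the boundary of the sum of the suitably oriented solid cylinders.

By (a), $\|\hat u_k-v_k\|_\infty\le C\delta$, and the energies of the $\hat u_k$ are bounded. By \eqref{eq:close}, $[\hat u_k]-[v_k]$ bounds a current on which the integral of $\Theta$ is $O(\delta)$. Hence so does $[u_i]-\sum_k[v_k]$. Since $\delta$ is arbitrary, the proposition follows once we discard the constant $v_k$.
\end{proof}

\begin{definition}
A \emph{$(g',\lambda)$-cluster} is a nonempty finite family of $(g',\lambda)$-spheres $v_1,\dots,v_m$ such that $\sum_k[v_k]$ bounds. Its \emph{energy} is $\sum_kE_{g'}(v_k)$, and its \emph{volume} is $\vol(\sum_k[v_k])\in\R/\Z$.
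\end{definition}

\begin{corollary}\label{cor:closed}
Let $(g_i,\lambda_i)\to(g',\lambda)$ and $\Lambda>0$.
\begin{enumerate}
\item If there are $(g_i,\lambda_i)$-spheres of energy at most $\Lambda$, then there is a $(g',\lambda)$-sphere of energy at most $\Lambda$.
\item If there are $(g_i,\lambda_i)$-clusters of energy at most $\Lambda$ whose volumes tend to $b$, then there is a $(g',\lambda)$-cluster of energy at most $\Lambda$ and volume $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:gap}, a cluster of energy at most $\Lambda$ has at most $\Lambda/\eta$ members. Apply Proposition \ref{prop:compact} with $\alpha_i=1$ to each sequence of spheres.
\end{proof}

\section{A Sard Theorem for Enclosed Volumes}\label{sec:sard}

Let $\cP_\Lambda\subset[0,A]\times\R/\Z$ be the set of pairs $(\lambda,b)$ for which there is a $(g,\lambda)$-cluster of energy at most $\Lambda$ and volume $b$. By Corollary \ref{cor:closed} it is compact.

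\begin{proposition}\label{prop:sard}
The set $\cP_\Lambda$ has two-dimensional measure zero.
\end{proposition}

The reason is the well known fact that a generating family defines an isotropic set. No transversality is available here, so we give the proof.

\begin{proof}
It suffices to treat clusters with a fixed number of members. Let $\Sigma$ be the corresponding disjoint union of round spheres, and let $Y$ be the separable Hilbert manifold of null-homologous maps in $W^{3,2}(\Sigma,M)$. The left side of \eqref{eq:H}, written with respect to the round metric, is a smooth section
\[
\mathcal T(u,\lambda)=\tau(u)+\lambda Q(u)
\]
of the bundle over $Y\times\R$ with fiber $W^{1,2}(u^*TM)$. Here $\tau$ is the tension field. At a zero $x=(u,\lambda)$ the linearization is
\[
D_x(\xi,\mu)=L\xi+\mu\,Q(u).
\]
The operator $-L$ is the second variation of $E_g-\lambda V$, so $L$ is elliptic and formally self-adjoint. In particular $D_x$ is Fredholm.

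Recall that $dV(\xi)=\langle Q(u),\xi\rangle_{L^2}$. For $(\xi,\mu)$ and $(\xi',\mu')$ in $\ker D_x$ we get
\[
\mu\,dV(\xi')=-\langle L\xi,\xi'\rangle=-\langle\xi,L\xi'\rangle=\mu'\,dV(\xi).
\]
Thus $d\lambda\wedge dV$ vanishes on $\ker D_x$.

Let $C_r$ be the set of zeros at which the kernel has dimension $r$, and let $x\in C_r$. In a local trivialization, let $P$ be a projection onto the image of $D_x$. By the implicit function theorem, near $x$ the set $S=\{P\mathcal T=0\}$ is a smooth $r$-dimensional manifold which contains all nearby zeros of $\mathcal T$.

At each $x'\in C_r\cap S$ we have $\ker D_{x'}\subset T_{x'}S$, and the dimensions agree, so the two spaces are equal. Therefore the smooth map $(\lambda,\vol)\colon S\to\R\times\R/\Z$ has rank at most one at every point of $C_r\cap S$. By Sard's theorem the image of $C_r\cap S$ is null. The zero set of $\mathcal T$ is a countable union of such sets.
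\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A Path of Spheres}
Choose $\lambda_*(g)<\lambda_0<A$ with $J\subset(\lambda_0,A)$, and take $\cU$, $\alpha_0$ and $\eta$ as in Section \ref{sec:functionals}. There is a smooth map $U\colon B^3\to M$ with $E_g(U|_{S^2})<\lambda_0\int U^*\Theta$. Let $p\colon S^2\to S^2$ be holomorphic of degree $d$, and put
\[
\sigma(y)(z)=U(y\,p(z)),\qquad 0\le y\le1 .
\]
Lift this path to $X_\alpha$ so that the constant map $\sigma(0)$ has $V=0$. Both $E_g(\sigma(1))$ and $V(\sigma(1))$ are proportional to $d$, so we can fix $d$ with $E_g(\sigma(1))-\lambda_0V(\sigma(1))\le-2A$. In particular $V(\sigma(1))\ge2$.

After shrinking $\cU$ and $\alpha_0-1$, there is $K\ge A$ such that
\begin{equation}\label{eq:path}
E_{\alpha,g'}(\sigma(y))-\lambda V(\sigma(y))\le K,\qquad E_{\alpha,g'}(\sigma(1))-\lambda V(\sigma(1))\le-A,
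\end{equation}
for all $y\in[0,1]$, $\alpha\in[1,\alpha_0]$, $g'\in\cU$ and $\lambda\in[\lambda_0,A]$. We set
\[
B=\frac{10K}{\lambda_0},\qquad\Lambda_b=18K+2Ab\quad\text{for }b>0 .
\]

\subsection{Min-Max with a Moving Parameter}

\begin{proposition}\label{prop:minmax}
Let $I$ be an open interval with left endpoint $s_-$ and $\bar I\subset(\lambda_0,A)$. Let $b>0$ and $0<\delta\le1/(2A)$. Let $f\colon\R\to\R$ be smooth, and let $(g_s)_{s\in\R}$ be a smooth path in $\cU$. Assume that:
\begin{enumerate}
\item $-(B+2)\le f'\le b$, and $f'=-(B+2)$ outside $I$;
\item $f(s_-)=0$, $f\ge-K$ on $I$, and $3K\le\max_{\bar I}f\le7K$;
\item $g_s=g$ outside $I$, and $-\delta g_s\le2\,\partial_sg_s\le\delta g_s$.
\end{enumerate}
Then there are $s\in\bar I$ and a real number $V\ge-B$ with
\[
|V-f'(s)|\le\delta\Lambda_b,
\]
and there is a $(g_s,s)$-cluster of energy at most $\Lambda_b$ and volume $V$ modulo $1$.
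\end{proposition}

\begin{proof}
\textbf{The functional.} Choose three smooth functions as follows.
\begin{itemize}
\item $\beta\colon\R\to[\lambda_0,A]$ satisfies $0\le\beta'\le1$, and $\beta(s)=s$ on $\bar I$.
\item $\kappa\colon\R\to[-B-1,\infty)$ satisfies $0\le\kappa'\le1$, and $\kappa(V)=V$ for $V\ge-B$.
\item $\psi\colon[0,\infty)\to\R$ satisfies $\psi'\ge1$, $\psi(E)=E$ for $E\ge\eta$, and \\ $\psi(0)\le-A(B+1)-7K$.
\end{itemize}
Note that $\kappa(V)\ge V$ and $\psi(E)\le E$. For $\alpha\in(1,\alpha_0]$ define a $C^1$ function on $X_\alpha\times\R$ by
\[
\Phi_\alpha(u,s)=\psi\bigl(E_{\alpha,g_s}(u)\bigr)-\beta(s)\,\kappa\bigl(V(u)\bigr)+f(s).
\]
The purpose of $\psi$ and $\kappa$ is to put the constant maps, on all sheets of $X_\alpha$, below the min-max level:
\begin{equation}\label{eq:const}
\Phi_\alpha(u,s)\le0\qquad\text{if }u\text{ is constant and }s\ge s_- .
\end{equation}
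Write $E=E_{\alpha,g_s}(u)$. Since $(1+e)^{\alpha-1}e\le(1+e)^\alpha-1$ for $e\ge0$, we have
\begin{equation}\label{eq:ds}
\partial_s\Phi_\alpha=\psi'(E)\,\partial_sE-\beta'(s)\,\kappa(V)+f'(s),\qquad|\partial_sE|\le\delta E .
\end{equation}

\textbf{Linking.} Let $s_*$ be a maximum point of $f$ on $\bar I$. Choose $s_+$ to the right of $I$ with $f(s_+)\le0$, and put $D=[0,1]\times[s_-,s_+]$. Let $\mathcal G_\alpha$ be the set of continuous maps $\gamma\colon D\to X_\alpha\times\R$ that agree on $\partial D$ with $\gamma_0(y,s)=(\sigma(y),s)$. Define
\[
c(\alpha)=\inf_{\gamma\in\mathcal G_\alpha}\ \max_D\ \Phi_\alpha\circ\gamma .
\]
By \eqref{eq:path}, $\Phi_\alpha\circ\gamma_0\le f(s_*)+K$. On $\partial D$ we have the better bound $f(s_*)-A$. Indeed, the values are at most $0$ on the side $y=0$, at most $f(s_*)-A$ on the side $y=1$, and at most $K$ on the sides $s=s_\pm$.

By the Poincar\'e--Miranda theorem, every $\gamma\in\mathcal G_\alpha$ passes through a point with $V=1/2$ and $s=s_*$. There $E>\eta$ by Lemma \ref{lem:gap}. Hence
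\begin{equation}\label{eq:level}
2K\le f(s_*)-A/2\le c(\alpha)\le8K .
\end{equation}
In particular $c(\alpha)$ exceeds the boundary values by at least $A/2$.

\textbf{The Palais--Smale condition.} Fix $\alpha$, and suppose that $\Phi_\alpha(u_n,s_n)\to c(\alpha)$ and $d\Phi_\alpha(u_n,s_n)\to0$. Write $E_n$ and $V_n$ for the energies and the volumes.

Outside $I$, \eqref{eq:ds} gives $\partial_s\Phi_\alpha\le(B+1)-(B+2)=-1$. So $s_n\in I$ for large $n$, and we may assume that $s_n\to s\in\bar I$. Whenever $E_n\ge\eta$, \eqref{eq:level} and \eqref{eq:ds} give
\begin{equation}\label{eq:bounds}
E_n-s_n\kappa(V_n)\le9K+o(1),\qquad\kappa(V_n)\le b+\delta E_n+o(1).
\end{equation}
As $A\delta\le1/2$, it follows that $E_n\le\Lambda_b+o(1)$ in this case. So $E_n$ is bounded.

Dividing the $u$-derivative of $\Phi_\alpha$ by $\psi'(E_n)\ge1$, we obtain
\[
dE_{\alpha,g_{s_n}}(u_n)-\lambda_n\,dV(u_n)\to0,\qquad\lambda_n=\frac{s_n\kappa'(V_n)}{\psi'(E_n)}\in[0,A].
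\]
By Lemma \ref{lem:PS}, a subsequence of the maps $u_n$ converges in $W^{1,2\alpha}$ to an $(\alpha,g_s,\lambda)$-critical map $u$, where $\lambda=\lim\lambda_n$. If $u$ were constant, then $E_n\to0$, and the estimate behind \eqref{eq:const} would give $c(\alpha)\le0$. So $u$ is nonconstant, and $E_{\alpha,g_s}(u)>\eta$ by Lemma \ref{lem:gap}.

Thus \eqref{eq:bounds} holds for large $n$. Its first inequality gives $\kappa(V_n)>-B$, so $\kappa(V_n)=V_n$, and its second inequality bounds $V_n$ from above. Therefore $\lambda_n=s_n$, and a further subsequence converges in $X_\alpha\times\R$. By \eqref{eq:ds}, the limit $(u,s)$ has the following properties:
\begin{equation}\label{eq:crit}
\begin{gathered}
s\in\bar I,\qquad u\text{ is a nonconstant }(\alpha,g_s,s)\text{-critical map},\\
E_{\alpha,g_s}(u)\le\Lambda_b,\qquad V(u)\ge-B,\qquad|V(u)-f'(s)|\le\delta\Lambda_b .
\end{gathered}
\end{equation}

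\textbf{The entropy bound.} For $\alpha'>\alpha$ we have $\mathcal G_{\alpha'}\subset\mathcal G_\alpha$ and $\Phi_{\alpha'}\ge\Phi_\alpha$. So $c$ is nondecreasing. Let $\alpha$ be a point at which $c$ is differentiable, and let $\eps_n\downarrow0$. Choose $\gamma_n\in\mathcal G_{\alpha+\eps_n}$ with $\Phi_{\alpha+\eps_n}\circ\gamma_n\le c(\alpha+\eps_n)+\eps_n$, and put
\[
T_n=\gamma_n(D)\cap\{\Phi_\alpha\ge c(\alpha)-\eps_n\}.
\]
On $T_n$, convexity in $\alpha$ and the inequality $\psi'\ge1$ give
\[
\eps_n\,\partial_\alpha E_{\alpha,g_s}\le E_{\alpha+\eps_n,g_s}-E_{\alpha,g_s}\le\Phi_{\alpha+\eps_n}-\Phi_\alpha\le c(\alpha+\eps_n)-c(\alpha)+2\eps_n .
\]
So for large $n$ the entropy on $T_n$ is at most $c'(\alpha)+3$.

Fix $0<\rho<A/2$. We claim that for all large $n$ some point within distance $\rho$ of $T_n$ satisfies $|\Phi_\alpha-c(\alpha)|\le\rho$ and $\|d\Phi_\alpha\|\le\rho$. If not, take a descending pseudo-gradient field of norm at most $1$, supported within distance $\rho$ of $T_n$ and in $\{|\Phi_\alpha-c(\alpha)|\le\rho\}$. We can arrange that it decreases $\Phi_\alpha$ at rate at least $\rho/2$ on the analogous set defined with $\rho/2$.

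Its flow for time $\rho/2$ fixes $\gamma_n(\partial D)$. It moves each point of $T_n$ below the level $c(\alpha)-\rho/2$, or lowers its value by at least $\rho^2/4$. Since $\max\Phi_\alpha\circ\gamma_n\to c(\alpha)$, for large $n$ this contradicts the definition of $c(\alpha)$.

Letting $\rho\to0$, we get a Palais--Smale sequence whose distance from the corresponding sets $T_n$ tends to zero. By the previous step and Fatou's lemma, there is a point $(u,s)$ that satisfies \eqref{eq:crit} and
\[
\partial_\alpha E_{\alpha,g_s}(u)\le c'(\alpha)+3 .
\]

\textbf{The limit.} By \eqref{eq:level}, $c'$ is integrable on $(1,\alpha_0)$, whereas $1/(\alpha-1)$ is not. So there are points of differentiability $\alpha_i\to1$ with $(\alpha_i-1)c'(\alpha_i)\to0$. The resulting points $(u_i,s_i)$ satisfy \eqref{eq:entropy} and \eqref{eq:crit}. Pass to a subsequence along which $s_i$ and $V(u_i)$ converge. Proposition \ref{prop:compact} then gives the required cluster.
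\end{proof}

\subsection{The Staircase}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cover $J$ by finitely many open intervals $I$ with $\bar I\subset(\lambda_0,A)$ and $(B+2)|I|\le K$. Fix one of them, and put $\cZ=\cZ_\Lambda(g)\cap I$ and $\zeta=|\cZ|$. We will show that
\begin{equation}\label{eq:goal}
\zeta\,(\Lambda-18K)\le12AK .
\end{equation}
Since $\zeta\le A$, this gives $\zeta\le30AK/\Lambda$, and the theorem follows. Suppose that \eqref{eq:goal} fails.

\textbf{Horizontal steps.} By Proposition \ref{prop:sard} and Fubini's theorem, there is $b\in(5K/\zeta,6K/\zeta)$ such that the closed set
\[
\mathcal N=\{\lambda:(\lambda,b\bmod1)\in\cP_\Lambda\}
\]
is null. The failure of \eqref{eq:goal} implies that $\Lambda_b<\Lambda$.

Choose an open set $O$ with $\cZ\subset O\subset I$ and $b|O|<6K$. The open set $O\setminus\mathcal N$ contains almost all of $\cZ$. It therefore contains finitely many disjoint compact intervals which together cover a part of $\cZ$ of measure greater than $5K/b$. Replace each by the convex hull of its intersection with $\cZ$, and discard those of length zero. We obtain a finite union $F\subset I$ of disjoint compact intervals such that
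\[
F\cap\mathcal N=\emptyset,\qquad\partial F\subset\cZ,\qquad5K<b|F|<6K .
\]

\textbf{Vertical steps.} For each $e\in\partial F$ choose $(g^e_j,\lambda^e_j)\to(g,e)$ such that no $(g^e_j,\lambda^e_j)$-sphere has energy at most $\Lambda$. By Item 1 of Corollary \ref{cor:closed}, there are $r_j\in(0,1/j)$ such that
\begin{equation}\label{eq:barrier}
\text{no }(g^e_j,\lambda)\text{-sphere has energy at most }\Lambda\text{ if }|\lambda-\lambda^e_j|\le r_j .
\end{equation}
Fix cutoff functions $\chi_e$ with disjoint supports in $I$, with $\chi_e=1$ near $e$, and put
\[
g^j_s=g+\sum_{e\in\partial F}\chi_e(s)\,(g^e_j-g).
\]
For large $j$ this path lies in $\cU$, and it satisfies Item 3 of Proposition \ref{prop:minmax} with constants $\delta_j\to0$. It equals $g^e_j$ whenever $|s-\lambda^e_j|\le r_j$.

Let $F_j$ be obtained from $F$ by moving each endpoint $e$ to $\lambda^e_j$. Choose a smooth function $f_j$ with $f_j(s_-)=0$ and $-(B+2)\le f_j'\le b$, such that
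\[
f_j'=b\ \text{ on }F_j,\qquad f_j'(s)=-(B+2)\ \text{ if }\operatorname{dist}(s,F_j)\ge r_j .
\]
Recall that $(B+2)|I|\le K$. For large $j$ we have $-K\le f_j\le7K$ on $I$, and $f_j\ge4K$ at the right endpoint of $I$. So Items 1 and 2 of Proposition \ref{prop:minmax} hold as well.

\textbf{The contradiction.} Proposition \ref{prop:minmax} gives $s_j\in\bar I$ and $V_j\ge-B$ with $|V_j-f_j'(s_j)|\le\delta_j\Lambda$. It also gives a $(g^j_{s_j},s_j)$-cluster of energy at most $\Lambda$ and volume $V_j$ modulo $1$.

For large $j$ we have $f_j'(s_j)\ge-B-\delta_j\Lambda>-(B+2)$, so $s_j$ lies within $r_j$ of $F_j$. By \eqref{eq:barrier} it does not lie within $r_j$ of an endpoint of $F_j$. Hence $s_j\in F_j$, and therefore $V_j\to b$.

Along a subsequence, $s_j\to s\in F$ and $g^j_{s_j}\to g$. By Item 2 of Corollary \ref{cor:closed}, $(s,b\bmod1)\in\cP_\Lambda$. Thus $s\in F\cap\mathcal N$, which is empty. This proves \eqref{eq:goal}.
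\end{proof}

\section{Three-Manifolds and the Proof of Theorem \ref{thm:sphere}}\label{sec:three}

Let $(M,g)$ be a closed connected oriented three-manifold, and let $h$ be a positive smooth function on $M$. Define $t_*(g,h)$ by the formula for $\lambda_*(g)$, with $h\,d\mu_g$ in place of $\Theta$.

\begin{theorem}\label{thm:three}
There is an open set $\mathcal O\subset(t_*(g,h),\infty)$ of full measure with the following property. For each $t\in\mathcal O$ there are $\Lambda>0$ and a neighborhood of $(g,th)$ such that, for every pair $(g',h')$ in this neighborhood, $(M,g')$ contains a sphere of prescribed mean curvature $h'$ and area at most $\Lambda$.
\end{theorem}

\begin{proof}
Put $m=\int_Mh\,d\mu_g$ and $\Theta=m^{-1}h\,d\mu_g$. This form has integral periods, and $\lambda_*(g)=m\,t_*(g,h)$. Let
\[
\mathcal O=\{t>t_*(g,h)\ :\ mt\notin\cZ_\Lambda(g)\text{ for some }\Lambda\}.
\]
This set is open, and it has full measure by Theorem \ref{thm:main}.

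Let $mt\notin\cZ_\Lambda(g)$, and let $(g_j,h_j)\to(g,th)$. Then $\lambda_j=\int_Mh_j\,d\mu_{g_j}$ tends to $mt$. The volume forms $h_j\,d\mu_{g_j}$ and $\lambda_j\Theta$ have the same integral and the same limit. Moser's argument \cite{Mo}, applied to the linear path between them, gives diffeomorphisms $\phi_j\to\operatorname{id}$ with $\phi_j^*(h_j\,d\mu_{g_j})=\lambda_j\Theta$.

Now $(\phi_j^*g_j,\lambda_j)\to(g,mt)$. So for all large $j$ there is a $(\phi_j^*g_j,\lambda_j)$-sphere $u_j$ of energy at most $\Lambda$. The map $\phi_j\circ u_j$ has mean curvature $h_j$ in $(M,g_j)$ and area at most $\Lambda$. Since the sequence $(g_j,h_j)$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
The volume form of $S^3$ pairs nontrivially with $\pi_3(S^3)$, so $t_*(g,1)=0$. Theorem \ref{thm:three} with $h=1$ gives the main statement and Item 1.

For Item 2, fix $H$ and $g$, and choose $H_j\in\mathcal O$ tending to $H$. A surface has mean curvature $H_j$ for a metric $g'$ exactly when it has mean curvature $H$ for $(H_j/H)^2g'$. So the metrics $(H_j/H)^2g$, which tend to $g$, are interior points of the set of metrics that admit a sphere of mean curvature $H$.
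\end{proof}

\begin{remark}
On the three-torus, large balls in the universal cover show that $t_*(g,h)=0$ for all $g$ and $h$. Spheres lift to $\R^3$. Hence, for every positive smooth $\Z^3$-periodic function $h$ on Euclidean $\R^3$, there is a sphere of prescribed mean curvature $th$ for an open set of $t>0$ of full measure.
\end{remark}

\begin{remark}
The threshold in Theorem \ref{thm:three} cannot be lowered in general. On a closed hyperbolic three-manifold, large balls in the universal cover give $t_*(g,1)\le2$. On the other hand, by the maximum principle hyperbolic space contains no sphere of mean curvature $H\le2$.
\end{remark}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:main} confines the exceptional parameters to a closed null set, but it does not show that this set is countable. It would be interesting to know whether it is discrete for real analytic metrics.

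The spheres of \cite{CZ} have Morse index at most one. Our min-max has one more parameter, and we have not tracked the index. We do not know whether spheres of index at most one exist for an open dense set of $H$.

Finally, integrality of $\Theta$ makes the volume a continuous circle-valued quantity, and this is what makes the set $\mathcal N$ closed. In dimension three it can always be arranged by scaling. For a closed $3$-form with a dense group of periods, the volume of a bubble tree carries no such information, and the argument would need another variable conjugate to $\lambda$.

\end{document}
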